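\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\mc{\mathcal}
\def\L{\Lambda}
\def\k{\mathbb K}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\ph{\varphi}
\def\t{\times}
\def\ol{\overline}
\def\wt{\widetilde}
\def\hB{\widehat B}
\renewcommand{\P}{{\mathbb P^1}}
\def\wdw{\wedge\dots\wedge}
\def\Li{\mathbf{Li}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On Chow polylogarithms of weight at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Chow dilogarithm can be expressed through the classical dilogarithm. We show that this fails in every higher weight. For $m\geq 3$ the Chow $m$-logarithm cannot be expressed through classical or multiple polylogarithms, nor through any Liouvillian functions. Moreover, Bolbachan's group of Chow polylogarithms is not generated by elements of bounded degree. To prove this, we attach a non-zero functional on this group to every simple Hodge structure which carries a holomorphic top form of a variety of dimension $m-2$.

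For relations the answer is positive. Every motivic relation between classical polylogarithms follows from skew-symmetry, multiplicativity and functoriality of Chow polylogarithms. Over a number field this covers all relations in the sense of Zagier, whether or not they come from functional equations.
\end{abstract}

\section{Introduction}

All fields have characteristic zero and all abelian groups are tensored with $\Q$. Let $Y$ be a proper complex variety of dimension $m-1$. The \emph{Chow polylogarithm} of A. Goncharov \cite{Gon05} is, up to a constant, the integral
$$\mc P_m(Y,f_1\wdw f_{2m-1})=\int_{Y(\C)}\log|f_1|\,d\log|f_2|\wdw d\log|f_{2m-1}|.$$
It is skew-symmetric and multiplicative in the rational functions $f_i$, and it is functorial in $Y$. V. Bolbachan \cite{Bol24,BolG} turned these three properties into a definition.

\begin{definition}
The vector space $\L(\k,m)_j$ is generated by symbols $[Y,a]$, where $Y$ is a proper variety over $\k$ of dimension $m-j$ and $a\in\L^{2m-j}\k(Y)^\t$. The symbols are linear in $a$, and $[Y',\ph^*a]=\deg\ph\cdot[Y,a]$ for any alteration $\ph\colon Y'\to Y$. We set $\hB_m(\k)=\L(\k,m)_1$.
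\end{definition}

These spaces form a complex. If $Y$ is smooth and the zeros and poles of the functions in $a$ form a snc divisor, then $d[Y,a]=\sum_D[D,\partial_Da]$, where $\partial_D$ is the tame symbol. There is also a product $[Y,a]\cdot[Y',a']=[Y\t Y',a\wedge a']$. Here, and for extension of scalars, a reducible variety stands for the sum of its components. The Chow polylogarithm is a linear function on $\hB_m(\C)$.

For a non-zero polynomial $P\in\k[x_1,\dots,x_{m-1}]$ set
$$\gamma_P=[(\P)^{m-1},(1-x_1)\wedge x_1\wdw(1-x_{m-1})\wedge x_{m-1}\wedge P].$$
For $m\geq2$ define $\mc T_m\colon\Q[\P(\k)]\to\hB_m(\k)$ by sending $\{0\}_m,\{\infty\}_m$ to zero and any other $\{a\}_m$ to
$$[(\P)^{m-1},(1-x_1)\wedge x_1\wedge(x_1-x_2)\wedge x_2\wdw x_{m-1}\wedge(x_{m-1}-a)].$$
Let $\wt{\mc L}_m$ be A. Levin's single-valued version of the classical $m$-logarithm. We will use the following results of \cite{Bol24}. The last one is quoted there from \cite{Lev,Gon05}.

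\begin{theorem}\label{th:known}
\begin{enumerate}
\item If $\k(f_1,\dots,f_n)$ has transcendence degree smaller than $\dim Y$, then $[Y,f_1\wdw f_n]=0$.
\item For $m\geq1$ and $j\leq0$ we have $\L(\k,m)_j=0$.
\item The elements $\gamma_P$ generate $\hB_m(\k)$.
\item There is $q_m\neq0$ such that $\mc P_m(\mc T_m\{a\}_m)=q_m\wt{\mc L}_m(a)$ for all $a\in\P(\C)$.
\end{enumerate}
\end{theorem}

In weight two the relation between the two kinds of polylogarithms is understood. The Chow dilogarithm is a sum of classical dilogarithms, and $\mc T_2$ identifies $\hB_2(\k)$ with the Bloch group $B_2(\k)$ when $\k$ is algebraically closed \cite{Gon05,Rud,BolG}. In this paper we study the image and the kernel of $\mc T_m$ in all higher weights.

\subsection{Chow polylogarithms are not polylogarithms}

A holomorphic function of $t$ is \emph{Liouvillian} if it can be obtained from rational functions by algebraic operations, integration and exponentiation. We say that a function on an open subset of $\C$ is \emph{of Liouville type} if it is a finite sum $\sum g_k(t)\ol{h_k(t)}$, where the $g_k$ are Liouvillian and the $h_k$ are holomorphic. Any polynomial in multiple polylogarithms of algebraic functions of $t$ and in their complex conjugates is locally of this type.

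\begin{theorem}\label{th:function}
Let $m\geq3$. Set
$$R(x,y)=(y+1+i)^2-(x+i)^3+3(x+i),\qquad P_t=R(x_1,x_2)-t\,x_3\cdots x_{m-1}.$$
The function $t\mapsto\mc P_m(\gamma_{P_t})$ is not of Liouville type on any non-empty open subset of $\C$.
\end{theorem}

There is also an algebraic statement, which holds already over $\Q(i)$. We say that $\gamma\in\hB_m(\k)$ is \emph{of Tate type} if $d\gamma$ lies in $\sum_{0<k<m}\hB_k(\k)\cdot\hB_{m-k}(\k)$. By Theorem \ref{th:motivic} below, the image of $\mc T_m$ consists of such elements, and so do all classes coming from mixed Tate motives. We call $[\mathbb P^{m-1},f_1\wdw f_{2m-1}]$ \emph{Grassmannian} if the $f_k$ are ratios of linear forms.

\begin{theorem}\label{th:group}
Let $m\geq3$, $N\geq1$ and assume that $\k$ contains $\Q(i)$. Consider the subspace of $\hB_m(\k)$ generated by the elements of Tate type, the Grassmannian elements and the elements $\gamma_P$ with $\deg P\leq N$. This subspace has infinite codimension. In particular, $\mc T_m$ is not surjective.
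\end{theorem}

So the degree of $P$ in Theorem \ref{th:known} cannot be bounded. The reason is that $\hB_m$ detects the holomorphic top forms of all varieties of dimension $m-2$, see Proposition \ref{prop:nonzero}. For curves, the functional we use is suggested by the Casimir term in the coproduct of Goncharov's correlators \cite{Gon19}.

\subsection{Relations between classical polylogarithms}

Goncharov \cite{Gon95} defined a subspace $\mc R_m(\k)\subset\Q[\P(\k)]$ generated by specializations of functional equations in one variable. It is proved in \cite{Bol24} that $\mc T_m$ kills $\mc R_m(\k)$. It is not known whether every relation arises in this way. We show that for the map $\mc T_m$ this does not matter.

Let $\mc H_m(\k)$ be the weight $m$ part of the algebra of mixed Tate motives of S. Bloch and I. Kriz \cite{BK}. It contains the motivic polylogarithms $\Li_m(a)$, $a\in\k^\t$. We recall the definitions in Section \ref{sec:relations}.

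\begin{theorem}\label{th:motivic}
For any field $\k$ and $m\geq 2$ there is a canonical map $\tau\colon\mc H_m(\k)\to\hB_m(\k)$. It kills products of elements of positive weight, and its values are of Tate type. We have $\tau(\Li_m(a))=\pm\mc T_m\{a\}_m$, where the sign depends only on $m$.
\end{theorem}

Let $F$ be a number field. Following D. Zagier \cite{Zag}, define subspaces $\mc Z_m(F)\subset\mc A_m(F)\subset\Q[\P(F)]$ by induction. The space $\mc A_2(F)$ is the kernel of the map $\{a\}_2\mapsto(1-a)\wedge a\in\L^2F^\t$. For $m>2$ the space $\mc A_m(F)$ is the kernel of the map
$$\{a\}_m\mapsto\{a\}_{m-1}\otimes a\in\bigl(\Q[\P(F)]/\mc Z_{m-1}(F)\bigr)\otimes F^\t.$$
In both cases the points $0,1,\infty$ go to zero. The space $\mc Z_m(F)$ consists of those $\xi\in\mc A_m(F)$ for which $\wt{\mc L}_m(\sigma\xi)=0$ for all embeddings $\sigma\colon F\to\C$.

\begin{theorem}\label{th:relations}
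Let $F$ be a number field and $\xi\in\mc A_m(F)$. Then $\mc T_m(\xi)=0$ if and only if $\xi\in\mc Z_m(F)$.
\end{theorem}

Thus any relation in the sense of Zagier is a formal corollary of the three properties of $\mc P_m$ and of Levin's formula. The induction in the proof is the one used in \cite{BD,BK,dJ} to construct elements in $K$-theory from polylogarithms. The additional input is the vanishing in Theorem \ref{th:known}.

Let us say what is not proved here. We do not prove the Beilinson-Soul\'e conjecture or the equality $\mc R_m(F)=\mc Z_m(F)$, which motivate \cite{Bol24}. We do not determine the kernel of $\mc T_m$ outside $\mc A_m(F)$. The elements found in Theorem \ref{th:group} are not closed, so this theorem does not contradict Goncharov's conjecture on motivic cohomology.

\section{Functionals on the group $\hB_m(\C)$}

In this section $p=m-2\geq1$. The space $\L(\C,m)_2$ is generated by varieties of dimension $p$ with $2p+2$ functions. In this section and the next, $c$ denotes a non-zero constant which may change from line to line.

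\subsection{Preliminary lemmas}

Let $Y$ be a smooth projective complex variety of dimension $p$. For forms of type $(p,0)$ set $(\alpha,\beta)=i^{p^2}\int_Y\alpha\wedge\ol\beta$. This is a positive Hermitian form on $H^0(Y,\Omega^p)$. For $f_0,\dots,f_p\in\C(Y)^\t$ define $r(f_0,\dots,f_p)\in H^0(Y,\Omega^p)$ by the condition
$$(r(f_0,\dots,f_p),\omega)=(\log|f_0|\,d\log f_1\wdw d\log f_p,\ \omega)\quad\text{for all }\omega\in H^0(Y,\Omega^p).$$
Passing to a snc model, we see that the integral converges absolutely. Up to a constant, $r$ is the $(p,0)$-component of the usual regulator of a symbol.

\begin{lemma}\label{lemma:r}
The map $r$ is multiplicative in each argument and skew-symmetric. For a dominant generically finite rational map $\ph\colon Y'\dashrightarrow Y$ we have $r(\ph^*f_0,\dots,\ph^*f_p)=\ph^*r(f_0,\dots,f_p)$.
\end{lemma}

\begin{proof}
Multiplicativity and skew-symmetry in $f_1,\dots,f_p$ are clear. The last statement follows from the formula $(\ph^*\alpha,\omega')=(\alpha,\ph_*\omega')$, since the trace $\ph_*\omega'$ of a holomorphic form is holomorphic.

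It remains to exchange $f_0$ and $f_1$. We can assume that all zeros and poles lie on a snc divisor $\{s=0\}$. As $\ol\omega$ has type $(0,p)$, the sum of the two integrands is $d\beta$, where
$$\beta=2\log|f_0|\log|f_1|\,d\log f_2\wdw d\log f_p\wedge\ol\omega.$$
Let $\chi_\varepsilon=\chi(\|s\|/\varepsilon)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. The form $\partial\chi_\varepsilon$ is a uniformly bounded multiple of $\partial\log\|s\|$. So in local coordinates adapted to the divisor, the form $d\chi_\varepsilon\wedge\beta=\partial\chi_\varepsilon\wedge\beta$ is bounded by a fixed multiple of the integrable function $(1+\log^2\|s\|)/|z_1\cdots z_p|$. Its support shrinks to the divisor. By the Stokes formula, $\int d\beta=\lim\int\chi_\varepsilon\,d\beta=0$.
\end{proof}

Let $H$ be a simple polarizable rational Hodge structure of weight $p$ with $H^{p,0}\ne0$. Denote by $\Omega_H(Y)$ the $(p,0)$-part of the $H$-isotypic component of $H^p(Y,\Q)$. Since $H$ is self-dual up to a twist, different isotypic components are orthogonal for the cup product. So $H^0(Y,\Omega^p)$ is the orthogonal sum of the spaces $\Omega_H(Y)$. Let $r_H$ be the component of $r$ in $\Omega_H(Y)$. Define
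$$Q_H(Y,f_1\wdw f_{2p+2})=\sum_{\sigma\in S_{2p+2}}\sgn(\sigma)\bigl(r_H(f_{\sigma(1)},\dots,f_{\sigma(p+1)}),\,r_H(f_{\sigma(p+2)},\dots,f_{\sigma(2p+2)})\bigr).$$

\begin{lemma}\label{lemma:Q}
This formula gives a well-defined map $Q_H\colon\L(\C,m)_2\to\C$. The map $Q_H\circ d$ kills the elements of Tate type and the Grassmannian elements. For any $N$ there is $b$ such that $Q_H(d\gamma_P)=0$ whenever $\deg P\leq N$ and $\dim H>b$.
\end{lemma}

\begin{proof}
The expression is multiplicative and skew-symmetric. The pull-back along an alteration preserves isotypic components and multiplies the Hermitian form by the degree. So $Q_H$ is well defined by Lemma \ref{lemma:r}. It vanishes on $[Y,a]$ if $H$ does not occur in $H^p(Y,\Q)$. In particular it vanishes if $Y$ is ruled.

By the third item of Theorem \ref{th:known}, the space $\hB_k\cdot\hB_{m-k}$ is generated by symbols on $(\P)^p$. This settles the case of elements of Tate type.

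To compute $d$ of a Grassmannian element or of $\gamma_P$, we pass to a snc model by blowing up smooth centers. The exceptional divisors are ruled. So are all the other divisors which contribute, except possibly the components $Z$ of $\{P=0\}\subset\C^{p+1}$. Let $\wt Z$ be a smooth projective model containing the smooth locus $Z^\circ$ of $Z$. The kernel of $H^p(\wt Z)\to H^p(Z^\circ)$ is a Hodge substructure without $(p,0)$-part. So if $H$ occurs in $H^p(\wt Z)$, then $\dim H\leq\dim H^p(Z^\circ)$. The varieties $Z^\circ$ with $\deg Z\leq N$ form a family of finite type, so their Betti numbers are bounded.
\end{proof}

\subsection{Non-vanishing}

\begin{proposition}\label{prop:nonzero}
Let $Y$ be a smooth projective geometrically connected variety of dimension $p$ over a field $K$ with $\Q(i)\subset K\subset\C$. Assume that $\Omega_H(Y_\C)\neq0$. Then there is $\gamma\in\hB_m(K)$ such that $Q_H(d\gamma_\C)\neq0$.
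\end{proposition}

\begin{proof}
A general projection gives generators $x_0,\dots,x_p$ of the field $K(Y)$ such that any $p$ of them are algebraically independent. Let $P$ be the irreducible relation between them and $Z=\{P=0\}\subset\C^{p+1}$. For $s,s'\in\C^{p+1}$ set
$$a(s,s')=(x_0-s_0)\wedge(x_0-s_0')\wdw(x_p-s_p)\wedge(x_p-s_p'),\qquad q(s,s')=Q_H(Y_\C,a(s,s')).$$
Let $\gamma=[(\P)^{p+1},P\wedge a(s,s')]$. As in the previous proof, only the divisor $Z$ contributes to $Q_H(d\gamma)$. So $Q_H(d\gamma)=q(s,s')$. It is enough to show that $q$ is non-zero at some point with coordinates in $\Q(i)$.

\emph{Step 1: a formula for $q$.} For $\omega\in H^0(Y_\C,\Omega^p)$ set
$$u_\omega(s)=(r(x_0-s_0,\dots,x_p-s_p),\omega).$$
Suppose that $p+1$ of the functions in $a(s,s')$ include both $x_j-s_j$ and $x_j-s_j'$ for some $j$. Then they depend on at most $p$ coordinates, so they are pulled back from $(\P)^p$ along a generically finite map. By Lemma \ref{lemma:r} the map $r$ vanishes on them.

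For $I\subset\{0,\dots,p\}$ let $s_I$ be the point with coordinates $s_j'$ for $j\in I$ and $s_j$ for $j\notin I$. Let $I'$ be the complement of $I$, and let $\omega_k$ be an orthonormal basis of $\Omega_H(Y_\C)$. We get
\begin{equation}\label{eq:q}
q(s,s')=c\sum_I(-1)^{|I|}\sum_ku_{\omega_k}(s_I)\,\ol{u_{\omega_k}(s_{I'})}.
\end{equation}

We can assume that the $x_j$ are morphisms to $\P$ and that their poles form a snc divisor. By Bertini's theorem, for $s$ in a dense Zariski open set this divisor remains snc after adding the divisors $\{x_j=s_j\}$. On this set $u_\omega$ is continuous, by dominated convergence in adapted local coordinates. So $q$ is continuous on a dense Zariski open set. Hence it is enough to show that $q$ does not vanish almost everywhere.

\emph{Step 2: the derivatives of $u_\omega$.} Let $\nu_\omega$ be the measure on $\C^{p+1}$, supported on $Z$, which is given by the form $dx_1\wdw dx_p\wedge\ol\omega$. Up to a constant, $u_\omega$ is the convolution of $\nu_\omega$ with the function $E(s)=\log|s_0|/(s_1\cdots s_p)$. The integral of $|E(s-x)|$ over a compact set of values of $s$ is bounded by a multiple of $\log(2+|x_0|)\prod_{j\geq1}(1+|x_j|)^{-1}$. This function is integrable for $|\nu_\omega|$, for the same reason that $r$ is well defined. So $u_\omega$ is locally integrable, and by Fubini's theorem we can differentiate the convolution in the sense of distributions.

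Write $\partial_j=\partial/\partial s_j$. As $\partial_0\ol\partial_0\ol\partial_1\cdots\ol\partial_pE$ is a non-zero multiple of the delta function, we get
$$T_\omega:=\Bigl(\prod_{j=0}^p\partial_j\ol\partial_j\Bigr)u_\omega=c\,\partial_1\cdots\partial_p\,\nu_\omega.$$
This distribution is supported on $Z$. The Leibniz rule gives
\begin{equation}\label{eq:T}
\ol P\,T_\omega=0,\qquad P^p\,T_\omega=c\,(\partial_1P)\cdots(\partial_pP)\,\nu_\omega.
\end{equation}

Let $U$ be an open set which meets $Z$. We claim that the distributions $T_{\omega_k}$ and $\ol{T_{\omega_k}}$, taken together, are linearly independent on $U$. Indeed, a relation has the form $T_\omega+\ol{T_{\omega'}}=0$. Multiply it by $P^p$. By (\ref{eq:T}) the second term disappears. The polynomial $P$ is irreducible and depends on each variable, so no $\partial_jP$ vanishes identically on $Z$. Hence $\nu_\omega$ vanishes on a non-empty open part of $Z$, and $\omega=0$. Then $T_{\omega'}=0$ on $U$, and the same argument gives $\omega'=0$.

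\emph{Step 3.} Apply to (\ref{eq:q}) the product of the Laplacians in all $2p+2$ variables. We obtain
$$c\sum_I(-1)^{|I|}\sum_kT_{\omega_k}(s_I)\,\ol{T_{\omega_k}(s_{I'})}.$$
Let $(s,s')$ be a general point of $Z\t Z$. If both $I$ and $I'$ are non-empty, then $s_I\notin Z$, because any $p$ coordinates are independent on $Z$. So near $(s,s')$ our distribution is
$$c\sum_k\bigl(T_{\omega_k}\otimes\ol{T_{\omega_k}}+(-1)^{p+1}\,\ol{T_{\omega_k}}\otimes T_{\omega_k}\bigr).$$
It is non-zero by Step 2.
\end{proof}

\subsection{The proof of Theorem \ref{th:group}}

For any $g\geq2$ there is a curve $C$ of genus $g$ over $\Q$ with absolutely simple Jacobian \cite{Zar}. Let $E$ be an elliptic curve over $\Q$ and $Y=C\t E^{p-1}$. Choose a simple substructure $H\subset H^1(C)\otimes H^1(E)^{\otimes(p-1)}$ with $H^{p,0}\neq0$. The induced map $H\otimes(H^1(E)^\vee)^{\otimes(p-1)}\to H^1(C)$ is non-zero, hence surjective. So $\dim H\geq2g/2^{p-1}$.

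We can therefore apply Proposition \ref{prop:nonzero} with $K=\Q(i)$ and with $\dim H$ as large as we like. A given element of $\L(\C,m)_2$ is killed by $Q_H$ for all $H$ of large dimension. Let $b$ be as in Lemma \ref{lemma:Q}. By induction we find $\gamma_1,\gamma_2,\ldots\in\hB_m(\Q(i))$ and $H_1,H_2,\dots$ such that
$$\dim H_k>b,\qquad Q_{H_k}(d\gamma_k)\neq0,\qquad Q_{H_k}(d\gamma_l)=0\ \text{ for }l<k.$$

Assume that $\sum_{l\leq k}n_l\gamma_l$, with $n_k\ne0$, lies in the subspace from the statement. This relation involves finitely many varieties and functions, so it holds over a finitely generated extension of $\Q(i)$. Embed this extension into $\C$ over $\Q(i)$ and apply $Q_{H_k}\circ d$. By Lemma \ref{lemma:Q} we get $n_k=0$, a contradiction.\qed

\section{The Chow polylogarithm as a function}

\subsection{Reduction to periods}

Set $F_m(t)=\mc P_m(\gamma_{P_t})$ and $\theta=t\,\partial/\partial t$. Consider the integrable form
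$$\mu(x)=d\log|1-x|\wedge d\log|x|=\frac14\,\kappa(x)\,\frac{dx}x\wedge\frac{d\ol x}{\ol x},\qquad\kappa(x)=\frac x{x-1}-\frac{\ol x}{\ol x-1}.$$
We have $F_m(t)=\int\log|P_t|\,\mu(x_1)\wdw\mu(x_{m-1})$. Let $\rho(t)$ be the density of the push-forward of the measure $\mu(x)\wedge\mu(y)$ along $R\colon\C^2\to\C$.

\begin{lemma}\label{lemma:Laplace}
We have the following equality of distributions on $\C^\t$:
$$(\theta\ol\theta)^{m-2}F_m=c\,(\theta-\ol\theta)^{m-3}(|t|^2\rho).$$
\end{lemma}

\begin{proof}
Up to an additive constant, $F_m$ is the logarithmic potential of the push-forward of $\mu(x_1)\wdw\mu(x_{m-1})$ along $R/(x_3\cdots x_{m-1})$. The function $\kappa$ is integrable for the Haar measure on $\C^\t$, and $\kappa(1/x)=-\kappa(x)$. So
$$\theta\ol\theta F_m=c\,(|t|^2\rho)*\kappa*\dots*\kappa,$$
where $*$ is the convolution on $\C^\t$ and $\kappa$ occurs $m-3$ times. We have $\kappa(t)=(\theta-\ol\theta)\log|1-t|^2$. Hence $\theta\ol\theta\kappa$ is a non-zero multiple of $\theta-\ol\theta$ applied to the delta function at $1$. The lemma follows.
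\end{proof}

Set $u=x+i$ and $v=y+1+i$. The fiber $R=t$ is the affine part of the cubic
$$C_t\colon\quad v^2=u^3-3u+t.$$
The lines $x=0,1$ and $y=0,1$ meet this affine part in ten points. At these points either $u^3-3u\in\{-4i,-5-i\}$ or $v^2\in\{2i,3+4i\}$. Let $S$ be the finite set of those $t$ for which $C_t$ is singular or two of the ten points collide. The displayed values show that a collision happens only when $\operatorname{Im}t>0$. So the only real points of $S$ are $\pm2$.

For $e=(e_1,e_2)\in\{0,1\}^2$ set $e'=(1-e_1,1-e_2)$ and $|e|=e_1+e_2$. Consider the following form on $C_t$:
$$\eta_e(t)=\frac{dx}{2v\,(x-e_1)(y-e_2)}.$$
For $t\notin S$ it has simple poles on the set $D_e$ of five points where $x=e_1$ or $y=e_2$, and no other poles. The sets $D_e$ and $D_{e'}$ are disjoint. So $\eta_e(t)$ defines a class in $H^1(C_t\setminus D_e,D_{e'})$. These groups form a local system on $\C\setminus S$. The periods of $\eta_e$ satisfy linear differential equations over $\C(t)$, given by the Gauss-Manin connection. Denote by $\langle\ ,\ \rangle$ the Poincar\'e pairing of $H^1(C_t\setminus D_e,D_{e'})$ with $H^1(C_t\setminus D_{e'},D_e)$.

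\begin{lemma}\label{lemma:rho}
For $t\notin S$ we have $\rho(t)=c\sum_e(-1)^{|e|}\langle\eta_e(t),\ol{\eta_{e'}(t)}\rangle$.
\end{lemma}

\begin{proof}
We have $\eta_e\wedge dR=d\log(x-e_1)\wedge d\log(y-e_2)$. Expanding $\mu(x)\wedge\mu(y)$ and integrating along the fibers, we get
$$\rho(t)=c\sum_e(-1)^{|e|}\int_{C_t}\eta_e\wedge\ol{\eta_{e'}}.$$
The integral equals the pairing. This is a case of the double copy formula of \cite{BrD}, and it can be checked as follows. The relative class of $\eta_e$ is represented by $\eta_e-d(\chi g)$. Here $g$ is the local primitive of $\eta_e$ vanishing on $D_{e'}$, and $\chi$ is a cut-off function equal to $1$ near $D_{e'}$. Since $g$ vanishes at the poles of $\eta_{e'}$, the Stokes formula gives $\int d(\chi g)\wedge\ol{\eta_{e'}}=0$. The same applies to the second factor, and the two corrections have disjoint supports.
\end{proof}

\subsection{The proof of Theorem \ref{th:function}}

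For $-2<t<2$ the polynomial $u^3-3u+t$ has real roots $u_1<u_2<u_3$. Let $\delta$ and $\delta'$ be the cycles on $C_t$ lying over $[u_2,u_3]$ and $[u_1,u_2]$. On these cycles $u$ and $v^2$ are real, so they avoid the ten points. They meet once transversally. The monodromies around $t=2$ and $t=-2$ are the Dehn twists along $\delta$ and $\delta'$. So they preserve $\Z\delta\oplus\Z\delta'$ in the homology of the punctured curve and act on it as generators of $SL_2(\Z)$.

We need the following fact from differential Galois theory \cite[Section 1.5]{PS}. A solution of a linear differential equation over $\C(t)$ is Liouvillian if and only if the Galois group of its minimal equation is virtually solvable. This group contains the monodromy group. In particular, linear combinations of analytic continuations of Liouvillian solutions are Liouvillian.

\begin{lemma}\label{lemma:Liouville}
Let $g=\sum_eL_e\int_\delta\eta_e(t)$, where the $L_e$ are linear differential operators with coefficients in $\C[t]$. If $g$ is Liouvillian, then $g=0$.
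\end{lemma}

\begin{proof}
Replacing $\delta$ by other cycles, we get a monodromy equivariant map from $\C\delta\oplus\C\delta'$ to germs of functions. The source is an irreducible representation of $SL_2(\Z)$. If $g\ne0$, the map is injective and its image is spanned by analytic continuations of $g$. Then $SL_2(\Z)$ is a subquotient of the monodromy group of $g$. But $SL_2(\Z)$ is not virtually solvable.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:function}]
Set $n=m-3$. For $w$ close to $t$, identify the cohomology of the two fibers by the flat connection and define
$$\Psi(t,w)=(\theta_t-\ol\theta_w)^n\Bigl(t\ol w\sum_e(-1)^{|e|}\langle\eta_e(t),\ol{\eta_{e'}(w)}\rangle\Bigr).$$
We can write $\Psi=\sum_a\psi_a(t)\ol{\phi_a(w)}$, where the $\phi_a$ are linearly independent. The functions $\psi_a$ and $\phi_a$ satisfy linear differential equations and continue analytically along all paths in $\C\setminus S$.

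Assume that $F_m$ is of Liouville type on some open set. This property is preserved by $\theta$ and $\ol\theta$. By Lemmas \ref{lemma:Laplace} and \ref{lemma:rho}, the function $\Psi(t,t)$ is of Liouville type on a smaller open set. A function holomorphic in $t$ and antiholomorphic in $w$ is determined by its restriction to the diagonal. So all the $\psi_a$ are Liouvillian.

Continue $\Psi$ along the diagonal to a point of the interval $(-2,2)$. Then move $t$ around the point $2$, keeping $w$ fixed. By the Picard-Lefschetz formula, $\Psi$ changes by $\pm(\theta_t-\ol\theta_w)^nG$, where
$$G(t,w)=t\ol w\sum_e(-1)^{|e|}\int_\delta\eta_e(t)\cdot\ol{\int_\delta\eta_{e'}(w)}.$$
For fixed $w$ this change is a Liouvillian function of $t$. By Lemma \ref{lemma:Liouville} we get
\begin{equation}\label{eq:G}
(\theta_t-\ol\theta_w)^nG=0.
\end{equation}

Let us deduce that $G=0$. This is clear for $n=0$. Otherwise write $G=\sum_ag_a(t)\ol{h_a(w)}$, where the $h_a$ are linearly independent and the $g_a$ are linear combinations of the functions $t\int_\delta\eta_e$. Expanding (\ref{eq:G}), we see that each $\theta^ng_a$ lies in the $\C$-span of the functions $\theta^jg_b$ with $j<n$. This span is therefore stable under $\theta$. So each $g_a$ is a linear combination of functions $t^\lambda\log^jt$. By Lemma \ref{lemma:Liouville} it is zero.

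On the other hand, let $t$ and $w$ tend to $2$. The cycle $\delta$ shrinks to the node $u=1$, $v=0$, that is, to the point $(x_*,y_*)=(1-i,-1-i)$. The period $\int_\delta dx/2v$ has a finite non-zero limit. So $\int_\delta\eta_e$ tends to $c/((x_*-e_1)(y_*-e_2))$, with $c$ independent of $e$. The limit of $G$ is
$$c\prod_{z\in\{x_*,y_*\}}\Bigl(\frac1{z(\ol z-1)}-\frac1{(z-1)\ol z}\Bigr)=c\prod_{z\in\{x_*,y_*\}}\frac{z-\ol z}{|z(z-1)|^2}\neq0.$$
This is a contradiction.
\end{proof}

\section{Relations between classical polylogarithms}\label{sec:relations}

\subsection{The cycle algebra}

Let $\square=\P\setminus\{1\}$. The faces of $\square^n$ are given by equations $z_k=0,\infty$. Denote by $\mc N(\k,m)_j$ the space of codimension $m$ cycles on $\square^{2m-j}$ which meet all faces properly and are alternating under permutations and inversions of the coordinates. The differential is $\sum_k(-1)^{k-1}(\partial_k^0-\partial_k^\infty)$, and the product is the alternation of the external product. This makes $\mc N=\bigoplus_m\mc N(\k,m)$ a commutative differential graded algebra, whose cohomology is the motivic cohomology of $\k$ \cite{BK}.

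For an irreducible cycle $Z\subset\square^n$ with closure $\ol Z\subset(\P)^n$ set $\mc W(Z)=[\ol Z,z_1\wdw z_n]$. This expression is unchanged by alternation and is compatible with products. In degrees $j\geq m-2$ the next lemma is in \cite{BolG}. We need it in all degrees.

\begin{lemma}\label{lemma:W}
The map $\mc W\colon\mc N(\k,m)\to\L(\k,m)$ is a morphism of complexes.
\end{lemma}

\begin{proof}
Let $p=\dim Z$ and let $Y\to\ol Z$ be a snc model for $a=z_1\wdw z_n$. For a prime divisor $D\subset Y$ let $I$ be the set of those $k$ for which $\nu_D(z_k)\neq0$, and let $l=|I|$. We have $\partial_Da=0$ if $l=0$ or if some $z_k$ restricts to $1$ on $D$.

In the remaining cases the generic point of $D$ maps to a face of $\square^n$ of codimension $l$. So the field $L\subset\k(D)$ generated by the $z_k$ with $k\notin I$ has transcendence degree at most $p-l$. The element $\partial_Da$ is a multiple of
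$$g_1\wdw g_{l-1}\wedge\bigwedge_{k\notin I}z_k,\qquad g_1,\dots,g_{l-1}\in\k(D)^\t.$$
By the first item of Theorem \ref{th:known}, we can assume that $L$ has transcendence degree $p-l$ and that $g_1,\dots,g_{l-1}$ are algebraically independent over $L$. Then $[D,\partial_Da]$ is a multiple of the same symbol on $Z'\t(\P)^{l-1}$, where $Z'$ is a proper model of $L$. If $l\geq2$, the automorphism $g_1\mapsto g_1^{-1}$ shows that this symbol is zero.

So only those $D$ contribute for which $I=\{k\}$ and $D$ dominates a component $Z'$ of $Z\cap\{z_k=0,\infty\}$. The contribution is $(-1)^{k-1}\nu_D(z_k)[\k(D):\k(Z')]\,\mc W(Z')$. The sum of the numbers $\nu_D(z_k)[\k(D):\k(Z')]$ over all such $D$ is the order of $z_k$ along $Z'$. Hence $d\mc W(Z)=\mc W(dZ)$.
\end{proof}

Let $B\mc N$ be the reduced bar complex. It is spanned by the tensors $[a_1|\dots|a_l]$, where the $a_k\in\mc N$ have positive weight. Such a tensor has degree $\sum(\deg a_k-1)$. The differential is a signed sum of terms in which either one $a_k$ is differentiated or two neighbours are multiplied. By definition $\mc H(\k)=H^0(B\mc N)$, with the shuffle product.

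For $a\in\k\setminus\{0,1\}$ we regard $a$ as a point of $\square$ and let $c_1(a)$ be the point $1-a$. For $m\geq2$ and $a\in\k^\t$ let $c_m(a)$ be, up to a sign, the alternation of the cycle
$$\Bigl(x_1,\dots,x_{m-1},\,1-x_1,\,1-\frac{x_2}{x_1},\dots,1-\frac a{x_{m-1}}\Bigr).$$
On its closure in $\square^{2m-1}$ all the $x_k$ differ from $0,1,\infty$. So it meets only the faces $x_k=x_{k+1}$, which are killed by alternation, and the face $x_{m-1}=a$. Hence $dc_m(a)=\pm c_{m-1}(a)\cdot a$ for $a\neq1$, and $dc_m(1)=0$. As in \cite{BK}, we choose the signs, depending only on $m$, so that the tensor
$$[c_m(a)]+[c_{m-1}(a)|a]+\dots+[c_1(a)|a|\dots|a]$$
is closed for $a\ne1$. Its class is $\Li_m(a)$. We set $\Li_m(1)=[c_m(1)]$ and $\Li_m(0)=\Li_m(\infty)=0$.

\subsection{The proofs of Theorems \ref{th:motivic} and \ref{th:relations}}

\begin{proof}[The proof of Theorem \ref{th:motivic}]
Define $\tau$ on the degree zero part of $B\mc N$ by $\tau[a]=\mc W(a)$ on tensors of length one and by zero on all other tensors.

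Let us check that $\tau$ kills boundaries. Only tensors $[a]$ and $[a|b]$ of degree $-1$ can contribute. In the first case $\deg a=0$. In the second case $\deg a+\deg b=1$, so one of the two elements has degree at most zero. By the second item of Theorem \ref{th:known}, the map $\mc W$ kills all elements of positive weight and degree at most zero. So $\mc W(da)=d\mc W(a)=0$ in the first case and $\mc W(ab)=\mc W(a)\mc W(b)=0$ in the second. Thus $\tau$ is defined on $\mc H_m(\k)$.

A shuffle product of elements of positive weight has no terms of length one, so $\tau$ kills it. Let $[a]+\sum_k[a_k'|a_k'']+\dots$ be a cocycle of degree zero. Then $da=\sum_k\pm a_k'a_k''$, and so
$$d\mc W(a)=\sum_k\pm\mc W(a_k')\cdot\mc W(a_k'').$$
Here $\deg a_k'+\deg a_k''=2$, and only the terms where both degrees equal one survive. So $\mc W(a)$ is of Tate type. Finally, multiplicativity and skew-symmetry give $\tau(\Li_m(a))=\mc W(c_m(a))=\pm\mc T_m\{a\}_m$.
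\end{proof}

Now let $F$ be a number field. We recall three known facts.
\begin{enumerate}
\item[(a)] For $m>0$ the complex $\mc N(F,m)$ has no cohomology in degrees $j\leq0$. Its first cohomology is $K_{2m-1}(F)$. This follows from A. Borel's computation of the $K$-groups \cite{Bor}.
\item[(b)] Consequently $\mc H(F)$ is a Hopf algebra. Its indecomposables form a Lie coalgebra $\mc M$ with $\mc M_1=F^\t$. The map $z\mapsto[z]$ identifies $H^1(\mc N(F,m))$ with the kernel of the cobracket on $\mc M_m$ \cite{BK}.
\item[(c)] On $H^1(\mc N(\C,m))$ the map $\mc P_m\circ\mc W$ is a non-zero multiple of the Beilinson regulator \cite{Gon05,BFT}. So for $m\geq2$, by Borel's theorem \cite{Bor,Bur}, a class $z\in H^1(\mc N(F,m))$ is zero if $\mc P_m(\sigma\mc W(z))=0$ for all $\sigma\colon F\to\C$.
\end{enumerate}

\begin{proof}[The proof of Theorem \ref{th:relations}]
If $\mc T_m(\xi)=0$, then $\xi\in\mc Z_m(F)$ by the last item of Theorem \ref{th:known}.

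For the converse, denote by $\ell_m(\xi)$ the image of $\Li_m(\xi)$ in $\mc M_m$. By Theorem \ref{th:motivic} it is enough to show that $\ell_m$ kills $\mc Z_m(F)$. We argue by induction on $m$.

The coproduct is given by deconcatenation, and a tensor $[a|\dots|a]$ of length at least two is a multiple of a shuffle power of $[a]$. So for $a\neq0,1,\infty$ the cobracket of $\ell_m(a)$ is $\ell_{m-1}(a)\wedge a$, where $\ell_1(a)=1-a$. For $a=0,1,\infty$ it is zero.

Let $\xi\in\mc Z_m(F)$. By the definition of $\mc A_m(F)$ and, when $m>2$, the inductive assumption, the cobracket of $\ell_m(\xi)$ vanishes. By (b) we have $\ell_m(\xi)=[z]$ for some $z\in H^1(\mc N(F,m))$. Applying $\tau$, we get $\mc W(z)=\pm\mc T_m(\xi)$. So for any embedding $\sigma$
$$\mc P_m(\sigma\mc W(z))=\pm q_m\wt{\mc L}_m(\sigma\xi)=0.$$
By (c) we get $z=0$, and hence $\ell_m(\xi)=0$.
\end{proof}

\end{document}
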